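\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bfe}{{\mathbf e}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sv}{{\mathsf v}}
\newcommand{\p}{\partial}
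\newcommand{\dist}{\operatorname{dist}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Bifurcations of mixing in the Kuramoto model:\\
From pattern selection to universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which regimes can bifurcate supercritically from mixing in the mean
field limit of the Kuramoto model on undirected graphs. By linear theory, each
unstable mode is a product of two factors, one fixed by the frequency
distribution and the other by the graph. We carry out the nonlinear analysis
for every bounded graphon and every multiplicity of the critical eigenvalue,
and find a dichotomy. With one critical frequency, as for even unimodal
distributions, the emerging patterns are selected by a quartic energy that
depends on the graph alone. With two critical frequencies, as for even bimodal
distributions, every smooth flow on a closed manifold occurs, modulo symmetry
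and up to an arbitrarily small error, on an attractor born directly from
mixing. This holds for an open set of Cayley graphons. We also determine the
stability of the pairs of traveling twisted states on a ring.
\end{abstract}

\section{Introduction}

A large network of oscillators leaves its disordered state through a
bifurcation, and one would like to predict the new regime from the properties
of the oscillators and of their connections. We consider this problem for the
Kuramoto model (KM) with random intrinsic frequencies. We show that the answer
is governed by the number of frequencies that become unstable at the threshold.
One frequency leads to a variational selection principle. Two are enough to
produce arbitrary dynamics.

The KM on a graph with symmetric adjacency matrix $(a^n_{ij})$ is
\be\label{KM}
\dot\theta_i=\omega_i+\frac Kn\sum_{j=1}^n a^n_{ij}\sin(\theta_j-\theta_i),
\qquad \theta_i\in\T=\R/2\pi\Z,
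\ee
where the $\omega_i$ are independent with density $g$. Let the graphs converge
to a bounded real symmetric graphon $W$ on a probability space $(I,dx)$. We
take for $I$ either $[0,1]$ or a compact Lie group of positive dimension with
its Haar measure; these measure spaces are isomorphic. The limit of \eqref{KM}
as $n\to\infty$ is the Vlasov equation \cite{CM19a,KVM18}
\be\label{MF}
\p_tf+\p_\theta\big\{\big(\omega+\Im(he^{-i\theta})\big)f\big\}=0,\qquad
h(t,\cdot)=K\,\bW\!\int_{\T\times\R}e^{i\theta}f(t,d\theta,d\omega,\cdot).
\ee
Here $(\bW\phi)(x)=\int_IW(x,x')\phi(x')dx'$, and $f(t,\cdot,\cdot,x)$ is a
probability measure with $\omega$--marginal $g$. The field $h$ is $K$ times the
local order parameter. Mixing is the equilibrium $f_{mix}=g(\omega)/2\pi$.

For all--to--all coupling, the bifurcation predicted by Kuramoto \cite{Kur84}
was established by Chiba \cite{Chi15} and by Dietert \cite{Die16}. For even
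bimodal $g$, an Andronov--Hopf bifurcation creates two rotating clusters
\cite{Cra94,Mar09,Chi16}. On graphs, Chiba and Medvedev \cite{CM19a,CM19b}
located the thresholds. For even unimodal $g$ they derived amplitude equations
for a simple eigenvalue of $\bW$ and for a double eigenvalue on a ring,
assuming that a center manifold exists. Twisted states with Lorentzian $g$ were
analyzed in \cite{OWL14}. Our starting point is the paper of Chiba, Medvedev,
and Mizuhara \cite{CMM20}. They showed that the unstable modes have the form
$\Upsilon(\omega)V(x)$, where $\Upsilon$ depends only on $g$ and $V$ is an
eigenfunction of $\bW$. From this and from simulations they concluded that $g$
and $W$ shape the patterns independently. The same linear approach was later
applied to the model with inertia \cite{CMM22}.

Linear theory does not say which combination of unstable modes is selected, or
whether the solution settles on any fixed combination. We answer both
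questions. We first prove a center manifold reduction for arbitrary $W$ with
explicit cubic terms (Theorem~\ref{thm.red}). With one critical frequency, the
independence asserted in \cite{CMM20} holds at the nonlinear level: the
patterns and their stability are determined by $W$ (Theorem~\ref{thm.U}). With
two critical frequencies it fails. On a ring, the pair of twisted states
traveling in opposite directions, reported in \cite{CMM20}, is stable for some
$g$ and unstable for others, while a second pair is always stable
(Theorem~\ref{thm.ring}). Our main result, Theorem~\ref{thm.univ}, shows that
on general Cayley graphs the emerging dynamics is unrestricted. For each fixed
$g$ of this type, any flow on a closed manifold is approximated by the dynamics
of an attractor that branches from mixing at the threshold. In particular,
mixing can pass directly to hyperbolic chaos. The only bifurcation parameter is
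$K$, and the effect survives all small changes of the Cayley kernel.

Macroscopic chaos has been observed numerically in Kuramoto populations with
phase lags \cite{BPM18}. Chaos born directly from a symmetric equilibrium goes
back to Guckenheimer and Worfolk \cite{GW92}, and chaos produced by the choice
of a network is studied in \cite{NPQT23}. The general strategy of realizing
prescribed vector fields on invariant manifolds is familiar from parabolic
equations \cite{Pol95}. The embedding of a torus by its Fourier modes was used
for such a purpose by Torres de Lizaur \cite{TdL22}. The difficulty here is
that the nonlinearity and $g$ are fixed and the coupling is symmetric. By
Theorem~\ref{thm.U}, these constraints can force gradient--like behavior.

Section~\ref{sec.red} contains the reduction. Section~\ref{sec.pat} describes
the bifurcation scenarios. The graphs needed for Theorem~\ref{thm.univ} are
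constructed in Section~\ref{sec.cay}.

\section{Center manifold reduction}\label{sec.red}

In this section we choose a phase space in which the linearization has a
spectral gap, and then compute the flow on the center manifold. We use
Dietert's observation \cite{Die16} that, in an exponentially weighted Fourier
norm, the damping of the $l$th mode compensates the factor $l$ in the
nonlinearity.

Let $\hat g(\xi)=\int e^{i\xi\omega}g(\omega)d\omega$. We assume throughout that
\be\label{decay}
e^{a\xi}\hat g(\xi)\in H^1(\R^+)\quad\mbox{for some }a>0.
\ee
Finite mixtures of Gaussians and Lorentzians have this property. The transforms
$u_l(t,\xi,x)=\int e^{il\theta+i\xi\omega}f(t,d\theta,d\omega,x)$ satisfy the
closed system
\be\label{hier}
\p_tu_l=l\p_\xi u_l+\frac l2\big(hu_{l-1}-\bar hu_{l+1}\big),\quad l\ge1,\ \xi\ge0,
\qquad u_0=\hat g,\quad h=K\bW u_1|_{\xi=0}.
\ee
Let $X$ be the Hilbert space of functions $\phi:\R^+\to L^2(I)$ with
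$$
\|\phi\|_X^2=\int_0^\infty e^{2a\xi}\big(\|\phi\|_{L^2}^2+\|\p_\xi\phi\|_{L^2}^2\big)d\xi ,
$$
and let $\cX=c_0(\N;X)$ with the norm $\|u\|=\sup_l\|u_l\|_X$. Mixing is the
point $u=0$. Stability always refers to $\cX$. Note that
$\sup_\xi\|\phi(\xi)\|_{L^2}\le\|\phi\|_X$, and so
$\|h\|_{L^\infty}\le C\|u\|$.

The shift $S(t)\phi=\phi(\cdot+t)$ has norm at most $e^{-at}$ on $X$. Hence
\be\label{duhamel}
\Big\|\int_0^t l\,S(l(t-t'))\phi(t')dt'\Big\|_X\le a^{-1}\sup_{t'}\|\phi(t')\|_X
\qquad\mbox{for all } l.
\ee
By the contraction principle, the Duhamel form of \eqref{hier} is locally well
posed in $\cX$. Its solutions are related to those of \eqref{MF} as follows.

\begin{lem}\label{lem.phys}
If $u(0)\in\cX$ is the transform of initial data for \eqref{MF}, then $u(t)$ is
the transform of the corresponding solution. Every solution $u:\R\to\cX$ with
$\sup_t\|h\|_{L^\infty}\le a/4$ is the transform of a measure--valued solution
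of \eqref{MF}.
\end{lem}
\begin{proof}
Regard $h$ as given, so that \eqref{hier} is linear. For the difference $w$ of
two solutions with the same data, put $m_l=\sup_\xi\|w_l\|_{L^2}$ and suppose
$m_l\le C$ for all $l$. Then $m_0=0$ and
$m_l(t)\le\frac l2\|h\|_\infty\int_0^t(m_{l-1}+m_{l+1})$. After $j$ iterations,
$m_l(t)\le C\binom{l+j-1}{j}(\|h\|_\infty t)^j$. Thus $w=0$ for small $t$, and
hence for all $t$. Now transport the initial measure by the field $h$ of $u$.
By this uniqueness its transform is $u$, which proves the first claim.

For the second claim, transport $f_{mix}$ by $h$ from time $-T$. Its transform
is the solution in $\cX$ of the linear system with zero data. Since
$\int_0^\infty le^{-(al-a/2)t}dt\le2/a$, it differs from $u(t)$ by
$O(e^{-a(t+T)/2})$. These measures have a fixed $(\omega,x)$--marginal and are
weakly equicontinuous in $t$. A subsequential limit as $T\to\infty$ solves the
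transport equation with the field $h$ and has transform $u$. Therefore it
solves \eqref{MF}.
\end{proof}

We next locate the threshold, following \cite{Die16,CMM20}. For
$\Re\lambda>-a$ let
$$
R_\lambda=\int_0^\infty e^{-\lambda t}S(t)dt,\qquad
G(\lambda)=(R_\lambda\hat g)(0)=\int_0^\infty e^{-\lambda\xi}\hat g(\xi)d\xi .
$$
Let $G_*$ be the largest real point of the critical curve $G(i\R)\cup\{0\}$,
and assume $G_*>0$. The real solutions $y$ of $G(iy)=G_*$ are the
\emph{critical frequencies}. We consider two cases:
\begin{description}
\item[(U)] there is exactly one critical frequency $y$;
\item[(B)] $g$ is even and there are exactly two critical frequencies $\pm y$,
$y>0$.
\end{description}
In both cases we also require a nondegenerate supercritical bifurcation:
\be\label{super}
G'(iy)\ne0,\qquad \Re\sigma>0,\qquad\Re c>0,\qquad\mbox{where}\quad
\sigma=-\frac{G_*}{G'(iy)},\quad c=-\frac{G''(iy)}{8G'(iy)}.
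\ee
An even unimodal $g$ with $g''(0)<0$ satisfies (U) with $y=0$, because
$G'(0)=\int\omega^{-2}(g(\omega)-g(0))d\omega<0$ and $G''(0)=-\pi g''(0)$. The
equal mixture of two Lorentzians of unit width centered at $\pm\omega_0$, with
$\omega_0>1$, satisfies (B). Indeed, in this case
\be\label{bilor}
G(\lambda)=\frac{\lambda+1}{(\lambda+1)^2+\omega_0^2},\quad G_*=\frac12,\quad
y=\sqrt{\omega_0^2-1},\quad\sigma=1-\frac iy,\quad c=\frac14+\frac i{8y}.
\ee

Let $\mu$ be the largest positive or the smallest negative eigenvalue of $\bW$.
Let $E\subset L^\infty(I;\C)$ be its eigenspace and $\bP$ the orthogonal
projection onto $E$. Put
$$
K_c=\frac2{\mu G_*},\qquad K=K_c(1+\nu).
$$
Write $\lambda_1=iy$ and, in case (B), $\lambda_2=-iy$. At $\nu=0$ the linear
part of \eqref{hier} is $l\p_\xi$ for $l\ge2$. For $l=1$ it is
$\bT\phi=\p_\xi\phi+\frac{K_c}2\hat g\,\bW\phi(0)$.

\begin{lem}\label{lem.spec}
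The spectrum of $\bT$ in $\Re\lambda\ge0$ consists of the semisimple
eigenvalues $\lambda_j$. The corresponding spectral projections are
\be\label{proj}
\phi\mapsto\tfrac12A_j\,R_{\lambda_j}\hat g,\qquad
A_j=-\frac2{G'(\lambda_j)}\,\bP(R_{\lambda_j}\phi)(0)\in E .
\ee
On the complementary subspace, $e^{t\bT}$ decays exponentially.
\end{lem}
\begin{proof}
The operator $\bT-\p_\xi$ is compact, so the essential growth bound of
$e^{t\bT}$ is at most $-a$, and only eigenvalues need to be examined
\cite[IV.2.12, V.3.1]{EN00}. An eigenfunction with $\Re\lambda>-a$ has the form
$VR_\lambda\hat g$, where $\bW V=\mu'V$, $\mu'\neq0$, and
$G(\lambda)=G_*\mu/\mu'$. The last number is either negative or at least $G_*$.

For $\Re\lambda>0$ we have
$G(\lambda)=\int g(\omega)(\lambda-i\omega)^{-1}d\omega$, so $\Re G\ge0$ in the
closed right half--plane. By the argument principle, $G$ omits $(G_*,\infty)$
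there. By the open mapping theorem, it omits $G_*$ in the open half--plane.
Thus $\mu'=\mu$ and $\lambda=\lambda_j$.

Integration by parts gives $A_j(\bT\phi)=\lambda_jA_j(\phi)$. Since
$(R_\lambda^2\hat g)(0)=-G'(\lambda)$, the map \eqref{proj} is a projection
onto the whole eigenspace. It commutes with $\bT$, so $\lambda_j$ is
semisimple.
\end{proof}

For $-1\le\nu<0$ the same argument gives no spectrum in $\Re\lambda\ge0$, and
mixing is asymptotically stable. Thus $K_c$ is the first instability for
couplings of its sign. For $\nu>0$ set
$$
\varepsilon=\nu\Re\sigma,\qquad \ell=\sqrt{\varepsilon/\Re c},\qquad
\zeta=\frac c{\Re c}=1+i\gamma,\qquad\mbox{and, in case (B),}\quad
\beta=\frac1{4y\Re c}>0 .
$$
The \emph{amplitude system} $Y'=F(Y)$ for $Y=(A,B)\in E\times E$ is
\be\label{amp}
\begin{aligned}
A'&=A-\bP\big[(\zeta|A|^2+i\beta|B|^2)A\big],\\
B'&=B-\bP\big[(\zeta|B|^2+i\beta|A|^2)B\big].
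\end{aligned}
\ee
In case (U) we omit $B$. By \emph{symmetries} of \eqref{MF} we mean the phase
shifts $u_l\mapsto e^{il\theta}u_l$ and the measure--preserving bijections of
$I$ that preserve $W$.

\begin{thm}\label{thm.red}
Assume (U) or (B) and fix $k\in\N$. There are a neighborhood $\mathcal O$ of
$0$ in $\cX$ and a constant $C$ such that, for all small $\nu>0$, system
\eqref{hier} has a local invariant $C^k$ manifold with coordinates $Y$, on which
\be\label{reduced}
\dot Y=i(y+\nu\Im\sigma)Y+\varepsilon F(Y)+O(\nu^2),\qquad
h=\ell\,(A+\bar B)+O(\nu^{3/2}).
\ee
The remainders are bounded in $C^k$ on bounded sets of $Y$, with $h$ measured
in $L^\infty(I)$. The reduction commutes with the symmetries. Every solution
starting in $\mathcal O$ approaches exponentially a solution on the manifold,
and the latter eventually satisfies $\|Y\|\le C$. A compact invariant set that
is asymptotically stable for \eqref{reduced} is asymptotically stable in $\cX$.
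\end{thm}

\begin{proof}
We use the center manifold theorem in the following form (see \cite{CHT97}, and
\cite[\S5]{HPS77}, \cite[\S2]{MM76} for smoothness). Consider a continuous
semiflow on a Banach space $\cX_c\oplus\cX_s$, $\dim\cX_c<\infty$, that fixes
$0$ and is uniformly Lipschitz for $t\in[0,1]$. Suppose its time--one map is the
sum of two terms. The first is a linear map preserving the splitting, with
spectrum on the unit circle on $\cX_c$ and strictly inside it on $\cX_s$. The
second is a smooth map with bounded derivatives, zero derivative at $0$, and a
small enough Lipschitz constant. Then the points whose backward orbits grow
sufficiently slowly form an invariant $C^k$ graph $\mathcal M$ over $\cX_c$,
tangent to $\cX_c$. Moreover, for each solution $u$ there is a solution
$\tilde u$ in $\mathcal M$ with
\be\label{shadow}
\|u(t)-\tilde u(t)\|\le Ce^{-bt}\dist(u(0),\mathcal M),\qquad b>0 .
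\ee

Add the equation $\dot\nu=0$. In the nonlinear terms of \eqref{hier}, replace
each $u_l$ by $\chi(\|u_l\|_X^2/\delta^2)u_l$ and $\nu$ by
$\chi(\nu^2/\delta^2)\nu$, where $\chi$ is a smooth cutoff. The nonlinearity
becomes $(lN_l)_{l\ge1}$, where $N:\cX\times\R\to\cX$ is smooth with bounded
derivatives and has Lipschitz constant $O(\delta)$. By \eqref{duhamel},
Lemma~\ref{lem.spec}, and the contraction principle in $C([0,1];\cX)$, the
theorem applies for small $\delta$. We use it with $k+5$ derivatives and obtain
the graph
$$
u=v+\psi(v,\nu),\qquad v=\Big(\tfrac12\sum_jA_jR_{\lambda_j}\hat g,\,0,\,0,\dots\Big).
$$
The cutoff commutes with the symmetries, and hence so does $\psi$. The phase
shift by $\pi$ shows that $\psi_l$ has the parity of $l$ as a function of $v$.
In particular, $h=\sum_jA_j+O(|v|(|\nu|+|v|^2))$.

Let $\Psi$ be the quadratic part of $\psi_2(\cdot,0)$. The quadratic terms of
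the equation for $u_2$ show that $U(t)=\Psi(e^{t\bT}v)$ solves
$\p_tU=2\p_\xi U+hu_1$, with $h$ and $u_1$ taken along the linear flow. This
equation has only one solution bounded on $\R$. From the identity
$(\lambda+\lambda'-2\p_\xi)R_\lambda R_{\lambda'}=R_\lambda+R_{\lambda'}$ we
find
$$
\Psi(v)=\tfrac14\sum_{p,q}A_pA_q\,R_{\lambda_p}R_{\lambda_q}\hat g .
$$
By the resolvent identity,
$(R_{\lambda_j}R_{\lambda_p}R_{\lambda_q}\hat g)(0)$ is the divided difference
$G[\lambda_j,\lambda_p,\lambda_q]$. Applying \eqref{proj} to the equation for
$u_1$, we obtain
$$
\dot A_j=\lambda_jA_j-\frac{\nu G_*}{G'(\lambda_j)}\sum_pA_p
+\sum_{p,q,m}\frac{G[\lambda_j,\lambda_p,\lambda_q]}{4G'(\lambda_j)}\,
\bP(A_pA_q\bar A_m)+O\big(|v|(|\nu|+|v|^2)^2\big).
$$

In case (B), an equivariant polynomial change of variables close to the
identity removes the nonresonant terms. These are the linear terms with
$p\ne j$ and the cubic terms with
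$\lambda_p+\lambda_q-\lambda_m\ne\lambda_j$. Since
$G(\lambda_1)=G(\lambda_2)$, we have
$G[\lambda_1,\lambda_1,\lambda_2]=G'(\lambda_1)/(2iy)$. Up to a remainder of the
same order,
$$
\dot A_1=(iy+\nu\sigma)A_1-\bP\Big[\Big(c|A_1|^2+\frac i{4y}|A_2|^2\Big)A_1\Big].
$$
As $g$ is even, the same equation holds with $A_1$ and $\bar A_2$ exchanged. In
case (U) it holds with $A_2=0$. Setting $A_1=\ell A$ and $\bar A_2=\ell B$
gives \eqref{reduced}.

Finally, $\int|A_j|^4\ge\|A_j\|_{L^2}^4$. In the new variables this yields
$\frac d{dt}|v|^2\le C_1\nu|v|^2-C_2|v|^4$, with $C_2>0$, on a ball independent
of $\nu$. Together with \eqref{shadow}, it shows that solutions starting near
$0$ never reach the cutoff, and it proves the remaining claims.
\end{proof}

For $W\equiv1$, amplitude equations of this type were obtained in
\cite{Cra94,Chi15,Chi16,Die16}.

To pass from \eqref{amp} to \eqref{MF} we use normal hyperbolicity. A compact
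invariant manifold is \emph{$k$--normally hyperbolic} if the transversal
directions contract or expand at exponential rates that exceed $k$ times the
tangential rates. We call it \emph{attracting} if all of them contract. Such a
manifold persists under $C^k$--small perturbations of the time--one map. The
new manifold is $C^k$--close to the old one, has the same type, and is the
largest invariant set in a fixed neighborhood \cite[Theorem~4.1]{HPS77}. By the
last property, it is invariant under every connected group that commutes with
the perturbed map.

\begin{lem}\label{lem.pers}
Let $\cN$ be a compact $k$--normally hyperbolic invariant manifold of
\eqref{amp}. For small $\nu>0$, system \eqref{reduced} has an invariant manifold
$\cN_\nu$, which tends to $\cN$ in $C^k$ as $\nu\to0$. It is invariant under
connected groups of symmetries and consists of solutions of \eqref{MF}. It is
asymptotically stable if $\cN$ is attracting, and unstable otherwise.
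\end{lem}
\begin{proof}
In case (U) the first term in \eqref{reduced} is a phase shift, which
disappears in a rotating frame. In case (B), choose
$T\in2\pi(y+\nu\Im\sigma)^{-1}\Z$ with $\varepsilon T\to1$. Since $F$ commutes
with $Y\mapsto e^{it}Y$, the time--$T$ map of \eqref{reduced} tends in $C^k$ to
the time--one map of \eqref{amp}. The flow and the symmetries commute with this
map, so they preserve the persisting manifold. Now apply Theorem~\ref{thm.red}
and Lemma~\ref{lem.phys}.
\end{proof}

\section{Bifurcations and patterns}\label{sec.pat}

We now go through the bifurcation scenarios, extending the labels of
\cite{CMM20}. Case (U) is treated on all graphs at once. In case (B) we
consider a simple eigenvalue (\textbf{Bs}), a ring with nonlocal coupling
(\textbf{Bnn}), and general Cayley graphs (\textbf{Bc}). Hermitian products are
linear in the first argument. We need one fact from linear algebra.

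\begin{lem}\label{lem.inertia}
Let $\bL$ be a real--linear operator on a finite--dimensional Hermitian space,
symmetric with respect to $\Re\langle\cdot,\cdot\rangle$, and let $\Re\zeta>0$.
The only possible eigenvalue of $-\zeta\bL$ on $i\R$ is $0$, and it is
semisimple. The number of unstable eigenvalues of $-\zeta\bL$ equals the number
of negative eigenvalues of $\bL$. The spectral projection $\tau$ of a vector $f$
onto $\ker\bL$ is determined by
\be\label{kerproj}
\Re\langle\zeta^{-1}(f-\tau),\tau'\rangle=0\quad\mbox{for all }\tau'\in\ker\bL .
\ee
\end{lem}
\begin{proof}
Along $f'=-\zeta\bL f$ we have
$(\Re\langle\bL f,f\rangle)'=-2\Re\zeta\,|\bL f|^2$. On the quotient by
$\ker\bL$ this quadratic form is nondegenerate, and its derivative is negative
definite. Lyapunov's inertia theorem gives the first two claims. Condition
\eqref{kerproj} says that $f-\tau$ lies in the range of $\zeta\bL$.
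\end{proof}

\paragraph{(U)} Define the energy
$$
\cE(A)=\frac14\int_I\big(|A|^2-1\big)^2dx,\qquad A\in E,
$$
and let $\mathcal C$ be its set of critical points. Neither depends on $g$. Up
to normalization, the minimizers of $\cE$ are those of the ratio
$\|A\|_{L^4}/\|A\|_{L^2}$, as in Abrikosov's theory of vortex lattices
\cite{Abr57}.

\begin{thm}\label{thm.U}
Assume (U), and let $W$ be arbitrary.
\begin{enumerate}
\item For every $\delta>0$ and all small $\nu>0$, each solution starting in
$\mathcal O$ satisfies
$$\limsup_{t\to\infty}\dist_{L^\infty}(h(t)/\ell,\mathcal C)\le\delta.$$
\item Let $\cN$ be a compact connected critical manifold of $\cE$ with
transversally nondegenerate Hessian. Then a nearby invariant manifold $\cN_\nu$
bifurcates from mixing. It is asymptotically stable if $\cN$ consists of local
minima, and unstable otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
We have $F(A)=-\zeta\nabla\cE(A)-i\gamma A$. The second claim therefore follows
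from Lemmas~\ref{lem.inertia} and~\ref{lem.pers}.

For the first claim it suffices to consider solutions of \eqref{reduced} in the
ball $\|A\|\le C$. In a rotating frame and in the time $\varepsilon t$,
$$
A'=-\zeta\nabla\cE+O(\nu),\qquad \cE'=-\|\nabla\cE\|^2+O(\nu).
$$
The speed is bounded. Hence there is $d>0$, independent of small $\nu$, such
that $\cE$ drops by more than $d$ after any moment at which
$\dist(A,\mathcal C)\ge\delta/2$. The polynomial $\cE$ has finitely many
critical values. Surround them by disjoint closed intervals shorter than $d$.
For small $\nu$, the energy decreases at a rate bounded away from zero whenever
its value is outside their interiors. Its value therefore ends up in one
interval and stays there. From then on, no drop by $d$ is possible.
\end{proof}

On the ring $I=\R/\Z$ with
\be\label{ring}
E=\operatorname{span}\{e^{\pm2\pi iqx}\},\qquad q\ge1,
\ee
the only local minima of $\cE$ are the twisted states
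$e^{i\theta}e^{\pm2\pi iqx}$, and they are transversally nondegenerate. Thus
Theorem~\ref{thm.U} proves the stability predicted in \cite{CM19b,CMM20}.

\paragraph{(Bs)} Let $E=\C V$ with $\|V\|_{L^2}=1$. The cross terms in
\eqref{amp} then affect only the phases, and both $\|A\|^2$ and $\|B\|^2$ solve
$p'=2p(1-p\int|V|^4)$. Hence the state with two rotating clusters is stable,
and a single rotating cluster is unstable. This extends the two--cluster
scenario of \cite{Cra94,Chi16} to every graph with a simple critical
eigenvalue.

\paragraph{(Bnn)} On the ring, the two clusters can be twisted in two
inequivalent ways.

\begin{thm}\label{thm.ring}
Assume (B) and \eqref{ring}. For small $\nu>0$ there are two invariant
two--dimensional tori, on which
$$
h=\ell\big(e^{i(\psi_1+2\pi qx)}+e^{-i(\psi_2\pm2\pi qx)}\big)+o(\sqrt\nu),
\qquad\dot\psi_{1,2}=y+O(\nu).
$$
For the upper sign the twisted states travel in the same direction, and the
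torus is asymptotically stable. For the lower sign they travel in opposite
directions. This torus is asymptotically stable if
\be\label{crit}
y\,|G''(iy)|>2|G'(iy)|,
\ee
and unstable if the opposite strict inequality holds. For the two Lorentzians
\eqref{bilor}, it is stable when $\omega_0>\sqrt7/2$ and unstable when
$1<\omega_0<\sqrt7/2$.
\end{thm}
\begin{proof}
In a frame rotating with frequency $-(\gamma+\beta)$, the points
$A=e^{i\psi_1}e^{2\pi iqx}$, $B=e^{i\psi_2}e^{\pm2\pi iqx}$ form a torus of
equilibria of \eqref{amp}. By symmetry, take $\psi_1=\psi_2=0$. Perturbations of
the two moduli decay at rate $2$. The remaining perturbations are
$f_1e^{-2\pi iqx}$ for $A$ and $f_2e^{\mp2\pi iqx}$ for $B$. For the upper and
lower signs, respectively, they satisfy
$$
\binom{f_1}{f_2}'=-\begin{pmatrix}\zeta&i\beta\\ i\beta&\zeta\end{pmatrix}\binom{f_1}{f_2},
\qquad
\binom{f_1}{\bar f_2}'=-\begin{pmatrix}\zeta&i\beta\\-i\beta&\bar\zeta\end{pmatrix}\binom{f_1}{\bar f_2}.
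$$
The first system has eigenvalues $-\zeta\pm i\beta$, with real part $-1$. The
second has trace $-2$ and determinant $|\zeta|^2-\beta^2$. The determinant is
positive exactly when $4y|c|>1$, which is \eqref{crit}. For \eqref{bilor} we
have $(4y|c|)^2=\omega_0^2-3/4$. Lemma~\ref{lem.pers} completes the proof.
\end{proof}

\paragraph{(Bc)} A \emph{Cayley graphon} on a compact group $\Gamma$ is
$W(x,x')=w(x^{-1}x')$, where the kernel $w:\Gamma\to(0,1)$ is continuous and
$w(x^{-1})=w(x)$. We give the kernels the uniform topology. As on the ring, all
vertices are equivalent, and multiple eigenvalues are forced by symmetry.

\begin{thm}\label{thm.univ}
Let $g$ satisfy (B). Let $\sv$ be a smooth vector field on a closed manifold
$M$, and let $r\in\N$ and $\delta>0$. There are a compact Lie group $\Gamma$, a
nonempty open set $\mathcal U$ of Cayley graphons on $\Gamma$, a
four--dimensional torus $\cT$ of symmetries, and $b>0$ with the following
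property.

Let $W\in\mathcal U$, and let $K_c<0$ be the point at which mixing loses
stability. For all sufficiently small $\nu>0$, equation \eqref{MF} with
$K=K_c(1+\nu)$ has a compact asymptotically stable invariant manifold
$\mathcal A_\nu$, which lies within $O(\sqrt\nu)$ of mixing. There is a
$C^{r+1}$ submersion $\pi$ of $\mathcal A_\nu$ onto $M$ whose fibers are the
orbits of $\cT$. It maps the solutions on $\mathcal A_\nu$ to the solutions of
$$
\dot p=b\nu\,\sv_\nu(p),\qquad\mbox{where}\quad\|\sv_\nu-\sv\|_{C^r}<\delta .
$$
\end{thm}

\begin{cor}
For each $g$ satisfying (B), every structurally stable flow on a closed
manifold is orbit equivalent, modulo $\cT$, to the flow on an attractor that
bifurcates from mixing. In particular, for an open set of Cayley graphons on a
suitable group, there is an attractor of positive topological entropy for all
$K$ just beyond $K_c$.
\end{cor}
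\begin{proof}
Take $r=1$ and $\delta$ small. For the second claim, let $\sv$ generate the
geodesic flow of a closed hyperbolic surface.
\end{proof}

\section{Cayley graphs with prescribed dynamics}\label{sec.cay}

In this section we prove Theorem~\ref{thm.univ}. System \eqref{amp} depends on
the graph only through the quartic form $\int|A|^4$ on $E$. We design a form
with two small parameters, $0<\rho\ll\eta\ll1$. The terms of order $\eta$
create an attracting torus of relative equilibria, and those of order $\rho$
produce the prescribed drift along it. Any finite smoothness is available at
each step, so we fix $k$ much larger than $r$.

\paragraph{1. Encoding the vector field.}
Embed $M$ in a torus $\T^n$. Extend $\sv$ to $\T^n$, adding a strong
contraction along the fibers of a tubular neighborhood, so that $M$ is
$k$--normally hyperbolic and attracting. Every $C^k$--close field has an
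attracting copy of $M$ that carries a field $C^r$--close to $\sv$. Also, a
compact set that is asymptotically stable inside an attracting normally
hyperbolic manifold is asymptotically stable. It therefore suffices to prove
the theorem, for every $r$, when $M=\T^n$ and
$$
\sv(\varphi)=\sum_{d\in\Lambda}\hat\sv(d)e^{id\cdot\varphi},\qquad
\Lambda=\{-N,\dots,N\}^n,\quad N\ge1 .
$$

Let $V=\C^\Lambda$ and
$\bfe(\varphi)=|\Lambda|^{-1/2}(e^{ip\cdot\varphi})_{p\in\Lambda}$. Then
\be\label{gram}
\langle\p_j\bfe,\bfe\rangle=0,\qquad
\langle\p_i\bfe,\p_j\bfe\rangle=\varkappa\delta_{ij},\qquad\varkappa=N(N+1)/3 .
\ee

\begin{lem}\label{lem.R}
There is a Hermitian matrix $\bR$ such that
$\langle\bR\bfe,\p_j\bfe\rangle=-i\sv_j$ on $\T^n$ for all $j$.
\end{lem}
\begin{proof}
For $p,q\in\Lambda$ put $d=q-p$ and $m=(p+q)/2$. For fixed $d\in\Lambda$, the
midpoint $m$ runs over a box that is symmetric in each coordinate, and
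$\Sigma_j(d):=\sum_mm_j^2>0$. Set
$\bR_{pq}=|\Lambda|\sum_{j}m_j\hat\sv_j(d)/\Sigma_j(d)$ if $d\in\Lambda$, and
$\bR_{pq}=0$ otherwise. This matrix is Hermitian because $\sv$ is real. By the
symmetry of the box,
$$
\langle\bR\bfe,\p_j\bfe\rangle
=-\frac i{|\Lambda|}\sum_de^{id\cdot\varphi}\sum_m\bR_{pq}\Big(m_j-\frac{d_j}2\Big)
=-i\sv_j(\varphi).\qedhere
$$
\end{proof}

\paragraph{2. An invariant quartic form.}
We need an irreducible representation in which invariance puts no constraint on
the interaction of three chosen copies of $V$. Let $H_0$ be the group of signed
permutation matrices; it acts irreducibly on $V$. Let
$H=H_0^{13}\rtimes\Z_{13}$, where the generator $\mathsf t$ of $\Z_{13}$ shifts
the factors, and identify $H_0$ with the first factor. The induced
representation is
$$
\cV_0=\operatorname{Ind}_{H_0}^HV=\bigoplus_{o\in H/H_0}V_o,\qquad V_o\cong V,
\qquad D_0=\dim\cV_0 .
$$
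Let $\Gamma_0\subset U(\cV_0)$ be generated by $H$ and the independent phase
rotations of the blocks $V_o$. The blocks are distinct weight spaces of this
torus. They are permuted transitively, and the stabilizer of each acts on it
irreducibly. Hence $\Gamma_0$ acts irreducibly.

Denote by $o_1,o_2,o_3$ the cosets of $1,\mathsf t,\mathsf t^4$, and by
$z_1,z_2,z_3\in V$ the corresponding components of $z\in\cV_0$. Call a pair of
cosets \emph{adjacent} if it is an $H$--translate of some pair $\{o_i,o_j\}$,
$i\ne j$. Two properties will be used.
\begin{enumerate}
\item[(a)] If $x\in H$ maps two of $o_1,o_2,o_3$ into $\{o_1,o_2,o_3\}$, then
$x=1$.
\item[(b)] No coset is adjacent to all of $o_1,o_2,o_3$.
\end{enumerate}
To see this, project $H/H_0$ to $\Z_{13}$. The six differences $\pm1,\pm3,\pm4$
of the points $0,1,4$ are distinct, so $x$ in (a) fixes both cosets. Their
stabilizers are different factors of $H_0^{13}$, and thus $x=1$. Property (b)
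holds because $j$, $j-1$, and $j-4$ never all belong to
$\{\pm1,\pm3,\pm4\}$ modulo $13$.

Fix a unit vector $\bn\in V_{o_3}$ and write $\alpha=\langle z_3,\bn\rangle$.
With all indices in $\Lambda$, define
\begin{align*}
\Phi_0(z_1,z_2)&=\sum_{p+q=p'+q'}|z_{1,p}z_{2,q}-z_{1,p'}z_{2,q'}|^2
+\sum_{p,q}|z_{1,p}\bar z_{2,p}-z_{1,q}\bar z_{2,q}|^2,\\
Q(z)&=\eta\,\Phi_0(z_1,z_2)+\eta|z_1|^2\big(|z_3|^2-|\alpha|^2\big)
+4\rho|\alpha|^2\langle\bR z_1,z_1\rangle,\\
\cQ(z)&=2|z|^4+2\eta\sum_o|z_o|^4
+5\eta\sum_{\{o,o'\}}|z_o|^2|z_{o'}|^2+\sum_{x\in H}Q(x^{-1}z).
\end{align*}
The sum over $\{o,o'\}$ runs over the nonadjacent pairs of distinct cosets. The
form $\cQ$ is real, has bidegree $(2,2)$ in $(z,\bar z)$, and is
$\Gamma_0$--invariant. Each term of $Q$ involves two blocks and vanishes if
either is zero. By (a), only $x=1$ contributes to the last sum on
$V_{o_1}\oplus V_{o_2}\oplus V_{o_3}$.

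\paragraph{3. The graphs.}
The forms $|\langle\cdot,Z\rangle|^4$ span the space of real $(2,2)$--forms on
$\cV_0$. Let $dZ$ be the uniform probability measure on the sphere $|Z|^2=D_0$.
The map $P\mapsto\int|\langle\cdot,Z\rangle|^4P(Z)dZ$ on this space is
injective, since a form in its kernel is orthogonal to itself. It is therefore
invertible. Moreover,
$\int|\langle z,Z\rangle|^4dZ=2|z|^4D_0/(D_0+1)$. For small $\eta$ and $\rho$ it
follows that
$$
\cQ(z)=\kappa\int|\langle z,Z\rangle|^4\,d\mathsf m(Z),\qquad
\kappa=1+D_0^{-1}+O(\eta+\rho),
$$
where $\mathsf m$ is a probability measure with positive density on the sphere.

By a theorem of Seymour and Zaslavsky \cite{SZ84}, the mean of a continuous
integrable $\R^m$--valued function on a path--connected space, with respect to
a probability measure of full support, equals its arithmetic mean over some
finite set. So we may replace $\mathsf m$ by the uniform measure on points
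$Z_1,\dots,Z_L$ of the sphere.

Let $\Gamma=\Gamma_0^L\rtimes\Z_L$. This group acts irreducibly on
$\cV=\cV_0^L$ and contains the unit scalars. Put $Z=(Z_1,\dots,Z_L)$, so that
$|Z|^2=D:=\dim\cV$, and define
$$
(J_Zz)(x)=\langle z,xZ\rangle,\qquad z=(z^1,\dots,z^L)\in\cV,\quad x\in\Gamma .
$$
By Schur's relations, $J_Z$ is an equivariant isometry into $L^2(\Gamma)$. For a
fixed cyclic component of $x$, the function $J_Zz$ is a sum of $L$ independent
rotation--invariant random variables with variances $|z^i|^2$. Since $\cQ$ is
$\Gamma_0$--invariant, averaging over $\Z_L$ gives
\be\label{form}
\kappa\int_\Gamma|J_Zz|^4dx=\sum_i\cQ(z^i)+4\kappa\sum_{i<j}|z^i|^2|z^j|^2 .
\ee

Let $E^+=J_Z\cV$ and $E^-=\overline{E^+}$. The unit scalars act on $E^+$, on
$E^-$, and on the constants with weights $1$, $-1$, and $0$. So these spaces
are orthogonal. The kernel
$$
w_0(x)=\frac12-\frac1{4D}\Re\langle Z,xZ\rangle\in\Big[\frac14,\frac34\Big]
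$$
defines a Cayley graphon. Its operator equals $1/2$ on the constants, $-1/(8D)$
on $E^+\oplus E^-$, and $0$ on the complement. For $K_c<0$ the critical
eigenspace is thus $E=E^+\oplus E^-$.

For any kernel $w$ we have $\bW J_{Z'}=J_{\hat wZ'}$, where
$\hat w=\int w(x)x\,dx$ is Hermitian. The least eigenvalue of $\hat w_0$ is
simple, with eigenvector $Z$. For $w$ near $w_0$, the least eigenvalue of
$\hat w$ therefore has an eigenvector $Z(w)$ near $Z$ and of the same length.
The spectrum of $\bW$ near $-1/(8D)$ has total multiplicity $2D$. Hence the
critical eigenspace is $J_{Z(w)}\cV\oplus\overline{J_{Z(w)}\cV}$. In these
coordinates, \emph{system \eqref{amp} depends continuously on $w$ and keeps its
symmetries}.

In Steps 4--6 we take $w=w_0$ and identify $E^+$ with $\cV$. We rescale $A$ and
$B$ by $\sqrt\kappa$ and include the factor $\kappa$ in all quartic integrals
and cubic terms. They are then obtained by polarizing the right--hand side of
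\eqref{form}.

Consider the subspace $E_0=V_{o_1}\oplus V_{o_2}\oplus\C\bn$ of the first copy
of $\cV_0$, and let $E_0^\perp$ be its orthogonal complement in $E$. We claim
that
\be\label{split}
\int A_1A_2\bar A_3\bar f_1=\int A_1A_2\bar f_1\bar f_2=0
\qquad\mbox{for }A_i\in E_0,\ f_i\in E_0^\perp .
\ee
If some $f_i$ in the integral lies in $E^-$, this follows from invariance under
the scalars. If it lies in a block other than the three chosen ones, it follows
from invariance under the block phases. In the remaining case, we use that the
restriction of $\cQ$ to the three blocks is invariant under phase rotations of
$V_{o_3}\ominus\C\bn$. By \eqref{split}, the space $E_0\times E_0$ is invariant
for \eqref{amp}.

\paragraph{4. An attracting torus for $\rho=0$.}
From now on $z=(z_1,z_2)$, and elements of $E_0$ are written as $z+\alpha\bn$.
On $E_0$,
\be\label{QE0}
\cQ=(2+\eta)|z|^4+\eta\Phi(z)
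+4|\alpha|^2\big(|z|^2+\rho\langle\bR z_1,z_1\rangle\big)+(2+2\eta)|\alpha|^4,
\ee
where $\Phi=\Phi_0+(|z_1|^2-|z_2|^2)^2$. Put
$$
s=\frac1{6+2\eta},\qquad z(\varphi)=\sqrt s\,(\bfe(\varphi),\bfe(\varphi)).
$$
The form $\Phi\ge0$ vanishes on $\C z(\varphi)$. Let $\bL\ge0$ be one quarter
of its Hessian at $z=z(\varphi)$.

To find $\ker\bL$, perturb $z_{j,p}$ by $z_{j,p}f_{j,p}$ and linearize each
square in $\Phi$. The first sum in $\Phi_0$ forces $f_{1,p}+f_{2,q}$ to depend
only on $p+q$. Hence $f_{j,p}=f_{j,0}+p\cdot\varsigma$ with $\varsigma\in\C^n$.
The second sum gives $\Re\varsigma=0$, and the last square gives
$\Re f_{1,0}=\Re f_{2,0}$. Thus $\ker\bL$ is the sum of $\C z$ and the real span
of
\be\label{kerL}
\p_1z,\ \dots,\ \p_nz,\ (iz_1,-iz_2).
\ee
By \eqref{gram}, these vectors and $z$ are mutually orthogonal in the Hermitian
product.

Restrict $\bL$ to the Hermitian complement $z^\perp\subset V\oplus V$, and split
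it into complex--linear and antilinear parts, $\bL=\bL_c+\bL_a$. Then
$$2\langle\bL_cf,f\rangle=\Re\langle\bL f,f\rangle+\Re\langle\bL(if),if\rangle.$$
For $0\ne f\in z^\perp$, the vectors $f$ and $if$ cannot both lie in the real
span of \eqref{kerL}. Therefore $\bL_c>0$. Note also that $\bL/s$ does not depend
on $\eta$, and that its values at different $\varphi$ are unitarily conjugate.

Let $\cT$ be the torus generated by the phase shift
$(A,B)\mapsto(e^{i\theta}A,e^{-i\theta}B)$ and the phases of the three chosen
blocks. Let $\cN\cong\T^n\times\T^4$ be the union of the $\cT$--orbits of the
points
\be\label{N}
A=z(\varphi)+\sqrt s\,\bn,\qquad B=z(\varphi)-\sqrt s\,\bn .
\ee

\begin{lem}\label{lem.N}
Let $\rho=0$ and let $\eta>0$ be small. In a frame rotating along $\cT$, the
manifold $\cN$ consists of equilibria. It is normally hyperbolic and attracting
in $E_0\times E_0$.
\end{lem}
\begin{proof}
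By symmetry it suffices to consider the points \eqref{N}. Since
$\nabla\Phi(z)=0$, the plane $\C z\oplus\C\bn$ is invariant for the pair
$(A,B)$. By \eqref{QE0}, the linearization splits between this plane and
$z^\perp$.

\emph{The plane.} Let $a_1,a_2$ and $b_1,b_2$ be the coordinates of $A$ and $B$
in the basis $z/|z|,\bn$, and put $p_j=2+j\eta$. Then
$$
a_1'=a_1-\zeta\big(p_1|a_1|^2+2|a_2|^2\big)a_1
-i\beta\big[(p_1|b_1|^2+|b_2|^2)a_1+b_1\bar b_2a_2\big].
$$
The other equations follow by the exchanges $1\leftrightarrow2$ and
$a\leftrightarrow b$. The four moduli and the angle
$\Delta=\arg(a_1\bar a_2\bar b_1b_2)$ form a closed system. It has the
equilibrium
$$
|a_1|^2=|b_1|^2=2s,\qquad|a_2|^2=|b_2|^2=s,\qquad\Delta=\pi,
$$
which is \eqref{N}. There $a_1,b_1$ rotate with frequency
$-\gamma-\beta(1-2s)$, and $a_2,b_2$ with frequency $-\gamma-\beta(1-4s)$.
These two frequencies define the rotating frame.

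Let $r_j$ be the variation of $\log|a_j|^2$ and $\vartheta$ that of $\Delta$.
The linearization splits into an even and an odd part under
$a\leftrightarrow b$. In the odd part the variation of $\log|b_j|^2$ is $-r_j$,
and
\begin{align*}
r_1'&=-2\big[(1-2s)r_1+2sr_2\big]+2\beta s\,\vartheta,\\
r_2'&=-2\big[4sr_1+(1-4s)r_2\big]-4\beta s\,\vartheta,\\
\vartheta'&=-2\gamma(1-6s)(r_1-r_2)+\beta\big[(2-10s)r_1-(2-14s)r_2\big].
\end{align*}
The even part consists of the first two equations with $\vartheta=0$. Its
eigenvalues are $-2$ and $-2(1-6s)=-4\eta s$. In the odd part, $2r_1+r_2$ decays
at rate $2$. On the plane $r_2=-2r_1$ we have
$$
r_1'=-4\eta s\,r_1+2\beta s\,\vartheta,\qquad
\vartheta'=\big[\beta(6-38s)-12\gamma\eta s\big]r_1 .
$$
The trace is negative, and the determinant is $\beta^2/9+O(\eta)>0$. So all five
eigenvalues are stable. The three remaining phases are tangent to $\cN$.

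\emph{The complement.} Let $f_1,f_2\in z^\perp$ be the perturbations of $A$ and
$B$. On $z^\perp$, formula \eqref{QE0} gives
$$
\bP(|J_Zz|^2f)=\bM f,\qquad\bP\big((J_Zz)^2\bar f\big)=\eta\bL_af,\qquad
\mbox{where}\quad2\bM=1-2s+\eta\bL_c .
$$
Hence, in the rotating frame,
$$
f_1'=i\beta(1-2s)f_1-\eta\zeta\bL f_1
-i\beta\big[\bM(f_1+f_2)+s(f_1-f_2)+\eta\bL_af_2\big],
$$
and the same equation holds with $f_1$ and $f_2$ exchanged. For
$f_\pm=(f_1\pm f_2)/2$ we obtain
\begin{align}
f_+'&=-\eta(\zeta+i\beta)\bL f_+,\label{plus}\\
f_-'&=i\beta(1-4s)f_--\eta\zeta\bL_cf_--\eta(\zeta-i\beta)\bL_af_- .\label{minus}
\end{align}
By Lemma~\ref{lem.inertia}, equation \eqref{plus} is exponentially stable apart
from its semisimple kernel \eqref{kerL}, which is tangent to $\cN$.

Write \eqref{minus} as a complex--linear system for $(f_-,\bar f_-)$. Its
leading part has the two eigenvalues $\pm i\beta(1-4s)$, which are close to
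$\pm i\beta/3\ne0$. The term with $\bL_a$ is off--diagonal. By first--order
perturbation theory, the eigenvalues are
$i\beta(1-4s)-\eta\zeta\lambda+o(\eta)$ and their conjugates, where $\lambda$
runs over the spectrum of $\bL_c>0$. They are stable for small $\eta$.

In total, the kernel has dimension $3+(n+1)=\dim\cN$, and all other eigenvalues
have negative real parts.
\end{proof}

\paragraph{5. The drift.}
Near $\cN$ in $E\times E$, define a map $\pi$ to $\T^n$ by
$\pi_j=\arg(z_{1,\mathbf 1_j}/z_{1,0})$. Here $z_1$ is the $V_{o_1}$--component
of $A$ in the first copy of $\cV_0$, and $\mathbf 1_j$ is the $j$th unit vector
of $\Z^n$. This map is invariant under $\cT$ and under $Y\mapsto e^{it}Y$. It
takes the point \eqref{N} to $\varphi$.

Write the vector field on $E_0\times E_0$, in the rotating frame, as
$F_0+\rho F_1$. By Lemma~\ref{lem.N} and Fenichel's theorem \cite{Fen79}, for
small $\rho$ there is an attracting invariant manifold $\cN^\rho$ near $\cN$.
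The field on it is $\rho\,\Pi F_1+O(\rho^2)$ in $C^k$, where $\Pi$ is the
spectral projection of $DF_0$ onto $T\cN$.

Only the part of $F_1$ in the sector \eqref{plus} can move $\varphi$. At the
point \eqref{N}, the $\rho$--term of \eqref{QE0} adds $2\rho s(\bR z_1,0)$ to
the $z$--component of $\bP(|A|^2A)$. Its two contributions to the
$z$--component of $\bP(|B|^2A)$ cancel, because $\bn$ enters $A$ and $B$ with
opposite signs. The same holds in the equation for $B$. So the forcing in
\eqref{plus} is the $z^\perp$--component of $-2\rho s\zeta(\bR z_1,0)$.

Put $\zeta_1=\zeta+i\beta$, and apply \eqref{kerproj} with $\zeta_1$ in place of
$\zeta$ and $\tau'=\p_jz$. By \eqref{gram} and Lemma~\ref{lem.R}, to first order
in $\rho$,
$$
2s\varkappa\,\Re(\zeta_1^{-1})\,\varphi_j'
=-2\rho s^2\,\Im(\zeta/\zeta_1)\,\sv_j(\varphi).
$$
Since $\Re(\zeta_1^{-1})=|\zeta_1|^{-2}$ and
$\Im(\zeta/\zeta_1)=-\beta|\zeta_1|^{-2}$, we conclude that
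\be\label{drift}
D\pi\,F=\frac{\rho s\beta}\varkappa\,\big(\sv\circ\pi+O(\rho)\big)
\quad\mbox{on }\cN^\rho .
\ee
The drift is proportional to $\beta$, so it is due to the second critical
frequency.

\paragraph{6. The remaining directions.}
Consider a solution in $E_0\times E_0$. By \eqref{split}, perturbations
$f_1,f_2\in E_0^\perp$ of $A$ and $B$ stay in $E_0^\perp$ and satisfy
$$
f_1'=f_1-\bP\big[2\zeta|A|^2f_1+i\beta|B|^2f_1+i\beta A\bar Bf_2\big],
$$
together with the equation obtained by exchanging $(A,f_1)$ and $(B,f_2)$. The
terms with $\beta$ form a skew--Hermitian operator. Therefore
\be\label{energy}
\tfrac12\big(\|f_1\|^2+\|f_2\|^2\big)'
=\|f_1\|^2+\|f_2\|^2-2\int\big(|A|^2|f_1|^2+|B|^2|f_2|^2\big).
\ee

We claim that the Hermitian form $2\int|A|^2|f|^2$ is strictly greater than
$\|f\|^2$ on $E\setminus\{0\}$ when $\rho=0$ and $(A,B)\in\cN$. The form does
not couple $E^+$ to $E^-$ and is unchanged by conjugating $f$. So it suffices
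to consider $E^+$. There it is one half of the part of bidegree $(1,1)$ in $f$
of the form \eqref{form} evaluated at $A+f$. It is block diagonal. Using
$6s=1-2\eta s$, we find the following blocks at the points \eqref{N}.
\begin{itemize}
\item On $z^\perp$ it is $2\bM+2s=1+\eta\bL_c$.
\item On $\C z\oplus\C\bn$ it is the identity plus
$\left(\begin{smallmatrix}1-2s&\sqrt8\,s\\ \sqrt8\,s&1-4s\end{smallmatrix}\right)$.
This matrix is positive definite, with determinant $1-6s$.
\item On $V_{o_3}\ominus\C\bn$ it is $6s+2\eta s+\eta s/2=1+\eta s/2$.
\item On any other block of the first copy of $\cV_0$ it is at least
$6s+5\eta s/2=1+\eta s/2$. Here we use (b) and the fact that each term of $Q$ is
nonnegative for $\rho=0$.
\item On the other copies of $\cV_0$ it is $6s\kappa=1+D_0^{-1}+O(\eta)$.
\end{itemize}
This proves the claim for small $\eta$. The same bounds hold for $B$, which
differs from $A$ by a block phase.

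Now fix $\eta$. The bounds do not involve $L$. By continuity they hold on
$\cN^\rho$ with a margin independent of small $\rho$. Then \eqref{energy} gives
exponential decay at a rate independent of $\rho$, while the tangential rates
on $\cN^\rho$ are $O(\rho)$. Hence $\cN^\rho$ is $k$--normally hyperbolic and
attracting in all of $E\times E$.

\paragraph{7. End of the proof of Theorem~\ref{thm.univ}.}
Fix $\rho$ so small that Step~6 applies and the error in \eqref{drift} is much
smaller than $\delta$. This fixes $L$, $\Gamma$, and $w_0$. By Step~3 and
normal hyperbolicity, for $w$ in a small neighborhood $\mathcal U$ of $w_0$,
system \eqref{amp} has an attracting manifold $C^k$--close to $\cN^\rho$.
Lemma~\ref{lem.pers} then gives, for small $\nu>0$, an asymptotically stable
$\cT$--invariant manifold $\mathcal A_\nu$ of solutions of \eqref{MF}.

The restriction of $\pi$ to $\mathcal A_\nu$ is $C^k$--close to the projection
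$\T^n\times\T^4\to\T^n$. It is therefore a submersion with connected
four--dimensional fibers. The torus $\cT$ preserves the fibers and acts on them
locally freely, so each fiber is one orbit. Since \eqref{reduced} commutes with
$\cT$, it descends to $\T^n$. The first term of \eqref{reduced} is annihilated
by $D\pi$. By \eqref{drift}, the quotient field is
$$
\varepsilon\,D\pi\,F+O(\nu^2)=b\nu\,\sv_\nu,\qquad
b=\frac{\rho s\beta\,\Re\sigma}\varkappa,
$$
and $\|\sv_\nu-\sv\|_{C^r}<\delta$ once $\mathcal U$ and then $\nu$ are small
enough. \qed

\begin{rem}
The prescribed motion is visible in the order parameter. On $\mathcal A_\nu$,
the functions $A$ and $\bar B$ are close to $E^+$ and $E^-$, respectively. By
\eqref{reduced}, the coordinates $\pi_j$ are thus, up to a small error, phase
differences between Fourier coefficients of $h(t,\cdot)$ on $\Gamma$.
\end{rem}

We end with the scope of these results. They concern the Vlasov equation in the
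weak norm of $\cX$, and the mean field limit relates them to \eqref{KM} only on
finite time intervals. The attractors of Theorem~\ref{thm.univ} may coexist
with others, and the groups we use are very large. We do not know the smallest
group on which mixing passes directly to chaos. On the very same graphs, a
density of type (U) gives only the gradient--like behavior of
Theorem~\ref{thm.U}. Thus the product structure of the unstable modes leads to
a selection principle for one critical frequency, but places no restriction on
the emerging dynamics for two.

\begin{thebibliography}{99}

\bibitem{Abr57} A.~A. Abrikosov, \emph{On the magnetic properties of
superconductors of the second group}, Soviet Phys. JETP \textbf{5} (1957),
1174--1182.

\bibitem{BPM18} C.~Bick, M.~J. Panaggio, and E.~A. Martens, \emph{Chaos in
Kuramoto oscillator networks}, Chaos \textbf{28} (2018), 071102.

\bibitem{CHT97} X.-Y. Chen, J.~K. Hale, and B.~Tan, \emph{Invariant foliations
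for $C^1$ semigroups in Banach spaces}, J. Differential Equations \textbf{139}
(1997), 283--318.

\bibitem{Chi15} H.~Chiba, \emph{A proof of the Kuramoto conjecture for a
bifurcation structure of the infinite-dimensional Kuramoto model}, Ergodic
Theory Dynam. Systems \textbf{35} (2015), 762--834.

\bibitem{Chi16} H.~Chiba, \emph{A Hopf bifurcation in the Kuramoto--Daido
model}, arXiv:1610.02834.

\bibitem{CM19a} H.~Chiba and G.~S. Medvedev, \emph{The mean field analysis of
the Kuramoto model on graphs I}, Discrete Contin. Dyn. Syst. \textbf{39}
(2019), 131--155.

\bibitem{CM19b} H.~Chiba and G.~S. Medvedev, \emph{The mean field analysis of
the Kuramoto model on graphs II}, arXiv:1709.08305.

\bibitem{CMM20} H.~Chiba, G.~S. Medvedev, and M.~S. Mizuhara,
\emph{Instability of mixing in the Kuramoto model: From bifurcations to
patterns}, arXiv:2009.00103.

\bibitem{CMM22} H.~Chiba, G.~S. Medvedev, and M.~S. Mizuhara,
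\emph{Bifurcations and patterns in the Kuramoto model with inertia},
arXiv:2205.02677.

\bibitem{Cra94} J.~D. Crawford, \emph{Amplitude expansions for instabilities in
populations of globally-coupled oscillators}, J. Statist. Phys. \textbf{74}
(1994), 1047--1084.

\bibitem{Die16} H.~Dietert, \emph{Stability and bifurcation for the Kuramoto
model}, J. Math. Pures Appl. \textbf{105} (2016), 451--489.

\bibitem{EN00} K.-J. Engel and R.~Nagel, \emph{One-parameter semigroups for
linear evolution equations}, Springer, 2000.

\bibitem{Fen79} N.~Fenichel, \emph{Geometric singular perturbation theory for
ordinary differential equations}, J. Differential Equations \textbf{31} (1979),
53--98.

\bibitem{GW92} J.~Guckenheimer and P.~Worfolk, \emph{Instant chaos},
Nonlinearity \textbf{5} (1992), 1211--1222.

\bibitem{HPS77} M.~W. Hirsch, C.~C. Pugh, and M.~Shub, \emph{Invariant
manifolds}, Lecture Notes in Math. 583, Springer, 1977.

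\bibitem{KVM18} D.~Kaliuzhnyi-Verbovetskyi and G.~S. Medvedev, \emph{The mean
field equation for the Kuramoto model on graph sequences with non-Lipschitz
limit}, SIAM J. Math. Anal. \textbf{50} (2018), 2441--2465.

\bibitem{Kur84} Y.~Kuramoto, \emph{Chemical oscillations, waves, and
turbulence}, Springer, 1984.

\bibitem{MM76} J.~E. Marsden and M.~McCracken, \emph{The Hopf bifurcation and
its applications}, Springer, 1976.

\bibitem{Mar09} E.~A. Martens, E.~Barreto, S.~H. Strogatz, E.~Ott, P.~So, and
T.~M. Antonsen, \emph{Exact results for the Kuramoto model with a bimodal
frequency distribution}, Phys. Rev. E \textbf{79} (2009), 026204.

\bibitem{NPQT23} E.~Nijholt, T.~Pereira, F.~C. Queiroz, and D.~Turaev,
\emph{Chaotic behavior in diffusively coupled systems}, arXiv:2308.10472.

\bibitem{OWL14} O.~E. Omel'chenko, M.~Wolfrum, and C.~R. Laing,
\emph{Partially coherent twisted states in arrays of coupled phase
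oscillators}, Chaos \textbf{24} (2014), 023102.

\bibitem{Pol95} P.~Pol\'a\v{c}ik, \emph{High-dimensional $\omega$-limit sets
and chaos in scalar parabolic equations}, J. Differential Equations
\textbf{119} (1995), 24--53.

\bibitem{SZ84} P.~D. Seymour and T.~Zaslavsky, \emph{Averaging sets: a
generalization of mean values and spherical designs}, Adv. Math. \textbf{52}
(1984), 213--240.

\bibitem{TdL22} F.~Torres de Lizaur, \emph{Chaos in the incompressible Euler
equation on manifolds of high dimension}, Invent. Math. \textbf{228} (2022),
687--715.

\end{thebibliography}
\end{document}
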